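# Strongly concave disks without orthogonal geodesic chords, and a corrected existence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giambò, Giannoni and Piccione stated that every Riemannian $N$-disk with strongly concave boundary has an orthogonal geodesic chord. We show that this is false for every $N\ge2$, for an open set of metrics. We then prove existence and multiplicity theorems for arbitrary boundaries, under length and focal-point conditions on the normal geodesics that graze the boundary.

## 1. Introduction

All data are smooth. Let $(M,g)$ be a compact connected Riemannian manifold of dimension $N\ge2$ with nonempty boundary. Let $d$ be the distance to $\partial M$, and put $\nu=\nabla d$ near $\partial M$. For $v\in T\partial M$ set
$$Q(v)=\operatorname{Hess}d\,(v,v).$$
The boundary is *strongly concave* if $Q$ is positive definite, and *strictly convex* if $Q$ is negative definite.

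A *double normal* is a nonconstant geodesic in $M$ that starts and ends orthogonally on $\partial M$. It is an *orthogonal geodesic chord* (OGC) if it meets $\partial M$ only at its ends. The other double normals are the "weak OGCs" of [3]. Chords are counted by their images.

An *O–T chord* is a geodesic $\sigma$ that leaves $\partial M$ orthogonally and ends tangentially at its first return to $\partial M$. Write $L(\sigma)$ for its length. Write $\mu(\sigma)$ for the number of focal points of $\partial M$ in its interior, with multiplicity.

### Previous results

Bos [1] proved that a convex Riemannian $N$-disk has at least $N$ OGCs. He also found a planar disk, neither convex nor concave, with none. Gluck and Ziller [2] obtained one OGC for convex boundary and arbitrary topology. Giambò, Giannoni and Piccione [6] extended Bos's theorem to disks with no O–T chords; see [8] for a Finsler version.

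For strongly concave $N$-disks, the same authors stated the following.

* There is at least one OGC, provided there are no weak OGCs. This is the main theorem of [3].
* There are at least two OGCs [5]. (The earlier preprint [4] had proposed a disk with exactly one.)
* There are at least $N$ OGCs, provided some interior point lies on no geodesic that is tangent to the boundary at one end and tangent or orthogonal to it at the other [7].

The last statement is used in [7] to derive Seifert's conjecture on brake orbits [10]. The results of [7] are quoted in recent work [14, 15].

### New results

The main theorem of [3] cannot be strengthened under its own hypotheses, because it is false. The optimal lower bound is zero.

**Theorem A.** *Let $N\ge2$.*

*(a) There are a compact domain $M\subset\mathbb R^N$, diffeomorphic to the closed ball, and smooth functions $u$ of arbitrarily small supremum norm, such that $(M,e^{2u}g_{\rm Eucl})$ is strongly concave and has no double normal. Both properties persist under $C^2$-small changes of the metric. In particular, there are real-analytic examples.*

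*(b) For $N=2$, one can also arrange that every geodesic from a certain interior point is transversal to $\partial M$ at its first contact.*

*(c) For every compact connected $(N-2)$-manifold $W$, with or without boundary, $\mathbb D^2\times W$ (with corners rounded) has a strongly concave metric without double normals.*

Part (a) refutes the first two statements above, and (b) refutes the third. Theorem A does not disprove Seifert's conjecture, but it shows that the derivations in [5, 7] rest on false statements about chords.

One unproved step in [3] occurs in the First Deformation Lemma. There the outward-pushing homotopy is asserted to lie in the class $\mathcal H_1$, which keeps curves away from reflected geodesics. The proposition invoked gives only the larger class $\mathcal H$.

To state what is true instead, let $P$ be the space of continuous paths $[0,1]\to M$ with both ends on $\partial M$. Let $P^w\subset P$ consist of the $w$-Lipschitz paths, so that $P^0\cong\partial M$. A map $(\mathbb D^m,S^{m-1})\to(P,P^0)$ is *essential* if it cannot be deformed into $P^0$ relative to $S^{m-1}$. For a disk, let $w_1\le\dots\le w_N$ be the Lusternik–Schnirelmann widths, defined in §5. Consider the condition

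> $C(w,m)$: there are no O–T chords $\sigma_1,\sigma_2$, equal or distinct, with both $L(\sigma_1)+L(\sigma_2)\le w$ and $\mu(\sigma_1)+\mu(\sigma_2)\le m$.

**Theorem B.** *No convexity or concavity is assumed.*

*(a) If there is an essential map of $\mathbb D^m$ with image in $P^w$, and $C(w,m)$ holds, then $M$ has an OGC.*

*(b) If $M$ is homeomorphic to the $N$-disk, $1\le k\le N$, and $C(w_k,N-2+k)$ holds, then $M$ has at least $k$ OGCs.*

For smooth data, the theorem of [6] is the case of (b) in which there are no O–T chords at all.

**Corollary C.**

1. *Every $M$ has an OGC or an O–T chord with $\mu\le(N-1)/2$.*
2. *An $N$-disk whose O–T chords all have $\mu\ge N$, or all have $L>w_N/2$, has at least $N$ OGCs.*
3. *Suppose that $Q\ge0$ and that the sectional curvature is at most $\kappa>0$. If some essential map has image in $P^w$ with $w<2\pi/\sqrt\kappa$, then $M$ has an OGC. For a disk it suffices that $w_1<2\pi/\sqrt\kappa$.*

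Item 3 is a corrected form of the theorem of [3], valid for any topology.

## 2. Thin conformal collars

Our main tool is a conformal change in a thin collar. It changes $Q$ by a large amount but hardly affects geodesics that cross the collar transversally. Boundary layers are used in a related way for billiards in [12].

### Rays

Let $M$ be a closed smooth domain in a Riemannian manifold. A *ray* is a unit-speed $C^{1,1}$ curve $\gamma$ in $M$ such that
$$D_s\gamma'=\lambda\,\nu(\gamma)\quad\text{a.e.},$$
where $\lambda\ge0$ is locally bounded and vanishes when $\gamma\notin\partial M$. These curves resemble the gliding rays of [11]. The sign of $\lambda$ is opposite to that for the geodesics with obstacle used in [6].

Rays have three elementary properties.

**(R1)** A contact with $\partial M$ at an interior time is tangential. Thus a ray that reaches $\partial M$ transversally ends there.

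**(R2)** At almost every contact time, $\lambda=-Q(\gamma')$. Thus a ray is a geodesic on any open time interval in which all contacts have $Q(\gamma')\ge0$.

**(R3)** Near an interior contact time with $Q(\gamma')<0$, the ray lies in $\partial M$.

To prove them, put $f=d\circ\gamma\ge0$. Its derivative vanishes at interior zeros, which gives (R1). The Lipschitz function $f'$ has derivative zero almost everywhere on its zero set, and $f''=\operatorname{Hess}d(\gamma',\gamma')+\lambda$. This gives (R2). In (R3), near the contact time we have $f''<0$ where $f>0$, and $f''=0$ almost everywhere where $f=0$. So $f$ is concave with an interior minimum $0$, and vanishes identically.

A ray is *normal* if it starts on $\partial M$ with velocity $\nu$. A normal ray is *bad* if it is defined on $[0,\infty)$, or if it ends on $\partial M$ with velocity $-\nu$.

We repeatedly take limits of unit-speed curves on intervals $[0,T_j]$, with convergent initial points and locally uniformly bounded accelerations. Infinite curves are first truncated at $T_j=j$. After passing to a subsequence, $T_j\to T\in[0,\infty]$ and the curves converge in $C^1_{\rm loc}$. If $T<\infty$, the terminal points and velocities also converge.

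**Lemma 1.** *Suppose that $\gamma_j\to\gamma$ in this sense and that $\gamma$ lies in $M$. Suppose $D_s\gamma_j'=\lambda_jn_j$, where $|n_j|\le1$ and the $\lambda_j\ge0$ are locally uniformly bounded. Assume that, for almost every $s$,*

* *$\lambda_j(s)\to0$ if $\gamma(s)\notin\partial M$;*
* *$n_j(s)\to\nu(\gamma(s))$ if $\gamma(s)\in\partial M$.*

*Then $\gamma$ is a ray.*

*Proof.* A subsequence of $\lambda_j$ converges weak-$*$ on bounded intervals to some $\lambda\ge0$, which vanishes off the contact set. In local coordinates, dominated convergence gives $\lambda_jn_j\to\lambda\nu(\gamma)$ weakly. The Christoffel terms converge locally uniformly, so the equation passes to the limit. ∎

### The conformal change

Let $M$ be compact. Fix $\delta_0>0$ such that $\{d\le2\delta_0\}$ is a normal collar, and fix $K>\max_{|v|=1}|Q(v)|$. Choose a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ near $0$ and to $0$ on $[1,\infty)$. For $0<\delta<\delta_0$ put
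$$u_\delta=-K\int_d^\infty\chi(r/\delta)\,dr,\qquad g_\delta^\pm=e^{\pm2u_\delta}g .$$
Then $-K\delta\le u_\delta\le0$ and $\nabla u_\delta=K\chi(d/\delta)\nu$. For $v\in T\partial M$, the conformal change formula gives
$$\operatorname{Hess}^{g_\delta^\pm}d\,(v,v)=Q(v)\pm K|v|^2 .$$
So $g_\delta^+$ is strongly concave and $g_\delta^-$ is strictly convex.

The geodesics of $g^\pm_\delta$, parametrized by $g$-arclength, satisfy
$$D_s\gamma'=\pm K\chi(d/\delta)\big(\nu-\langle\nu,\gamma'\rangle\gamma'\big).\tag{1}$$
Their accelerations are bounded independently of $\delta$. The gradient lines of $d$ solve (1). Hence a $g_\delta^\pm$-geodesic leaving $\partial M$ orthogonally agrees with the corresponding $g$-geodesic until it re-enters $\{d\le\delta\}$.

**Proposition 2.** *If $(M,g)$ has no bad ray, then for all small $\delta$ the strongly concave metric $g_\delta^+$ has no double normal. Neither does any metric sufficiently $C^2$-close to $g_\delta^+$.*

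*Proof.* We show that, for small $\delta$, no $g_\delta^+$-geodesic in $M$ that starts orthogonally is infinite or ends orthogonally. Otherwise take such geodesics $\gamma_j$ with $\delta_j\to0$. Their lengths are at least $\delta_0$, so a subsequence converges to a nonconstant $C^1$ curve $\gamma$ in $M$.

Apply Lemma 1 to (1), with
$$\lambda_j=K\chi(d(\gamma_j)/\delta_j),\qquad n_j=\nu-\langle\nu,\gamma_j'\rangle\gamma_j',$$
and with $n_j=0$ outside the collar. If $d(\gamma(s))>0$, then $\lambda_j(s)=0$ for large $j$. At an interior contact time $d\circ\gamma$ has a minimum, so $\gamma'\perp\nu$ and $n_j\to\nu$. Thus $\gamma$ is a ray. It is normal, and it is infinite or ends orthogonally. This is a contradiction.

The property just proved is $C^2$-open. Indeed, geodesics violating it for a $C^2$-convergent sequence of metrics have lengths bounded below, and subconverge to a geodesic violating it for the limit metric. ∎

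It remains to construct domains without bad rays.

## 3. The planar example

We use a three-armed domain in the spirit of Bos's example [1]. Identify $\mathbb R^2$ with $\mathbb C$ and put $\zeta=e^{2\pi i/3}$. For $h\ge1$ let
$$a_k=\zeta^ke^{-i\pi/12},\qquad p_k=h\zeta^k\qquad(k\in\mathbb Z/3).$$
Let $H_h$ be the hexagon $a_0p_0a_1p_1a_2p_2$. Its vertices have polar angles
$$-15^\circ,\ 0^\circ,\ 105^\circ,\ 120^\circ,\ 225^\circ,\ 240^\circ,$$
so it is strictly star-shaped about $0$.

The tips $p_k$ are extreme points, so their exterior angle $\beta$ lies in $(0,\pi)$. The exterior angle at $a_k$ is $2\pi/3-\beta$. There are two cases.

* If $\beta\le2\pi/3$, the hexagon is convex. This holds for $h=1$.
* If $\beta>2\pi/3$, the $a_k$ are reflex vertices. This holds for large $h$. In this case **no two sides are parallel**: modulo $\pi$, their directions are $\theta_0+k\pi/3$ and $\theta_0+\beta+k\pi/3$, for $k=0,1,2$ and some $\theta_0$.

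For $q$ in the interior of a side, let $\mathcal N(q)$ consist of the inward unit normal. At a vertex, let $\mathcal N(q)$ be the shorter closed arc between the inward unit normals of the two adjacent sides. No $\mathcal N(q)$ contains two opposite vectors. At a reflex vertex,
$$\mathcal N(a_k)=\{v:\ |v|=1,\ \langle v,p_k-a_k\rangle\le0,\ \langle v,p_{k-1}-a_k\rangle\le0\}.\tag{2}$$
Call a nondegenerate segment $[q,q']$ *normal at $q$* if the direction of $q'-q$ lies in $\mathcal N(q)$.

**Lemma 3.** *For large $h$:*

*(i) no segment $[q,p_k]\subset H_h$ with $q\in\partial H_h$ is normal at $q$;*

*(ii) no segment in $H_h$ is normal at both ends.*

*Proof.* (i) By symmetry take $k=0$. The segment lies in the cone with apex $p_0$ spanned by $a_0$ and $a_1$. As $h\to\infty$, this cone converges on bounded sets to the strip
$$-\sin15^\circ\le\operatorname{Im}z\le\cos15^\circ .$$
Since $\operatorname{Im}a_2=-\sin45^\circ$, for large $h$ the points $a_2,p_2$ lie below the cone, while $p_1$ lies above it. So the cone meets $\partial H_h$ only in the two sides at $p_0$ and in the interior of $[p_1,a_2]$.

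If $q$ lies on a side at $p_0$, the segment runs along that side. It is then not normal at $q$; when $q$ is a vertex, use (2). If $q\in[p_1,a_2]$, the segment meets this side at an angle tending to $60^\circ$.

(ii) By (i), neither end is a tip. The ends cannot both be interior points of sides, because no two sides are parallel. So we may assume that one end is $a_0$. By (2), $\mathcal N(a_0)$ tends to the arc of directions $[90^\circ,150^\circ]$. There are three possibilities for the other end $q'$.

* It is a reflex vertex. After a rotation, and exchanging the ends if necessary, the segment is $[a_0,a_2]$. But $a_2-a_0$ has direction $195^\circ$, which is not in $\mathcal N(a_0)$.
* It is interior to a side at $p_1$. The perpendiculars to these sides have directions tending to $30^\circ$ and $210^\circ$, which are not in $\mathcal N(a_0)$.
* It is interior to a side at $p\in\{p_0,p_2\}$. Orthogonality at $q'$ gives $\langle q'-a_0,p-a_0\rangle=|q'-a_0|^2>0$, contrary to (2). ∎

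Fix such a large $h_0$. We round the corners of all $H_h$ with $1\le h\le h_0$ simultaneously. Parametrize $\partial H_h$ piecewise affinely over $\mathbb R/6\mathbb Z$, with the vertices at the integers. Convolve with a smooth even probability density that is positive exactly on $(-\eta,\eta)$, where $\eta<1/2$.

The resulting curve $z$ is unchanged at parameter distance at least $\eta$ from the integers. Near a vertex $q$ with edge vectors $e_-,e_+$,
$$z'=(1-\tau)e_-+\tau e_+,$$
where $\tau$ increases from $0$ to $1$ with $\tau'>0$. So the curvature of each open corner arc has the sign of the exterior angle, and its normals lie in $\mathcal N(q)$. For small $\eta$ we have $\det(z,z')>0$, uniformly in $h$. We obtain a smooth family of smooth domains $\Omega_h$, whose boundaries are transversal to all half-lines from $0$.

**Proposition 4.** *For small $\eta$, no $\Omega_h$ has an infinite normal ray, and $\Omega:=\Omega_{h_0}$ has no bad ray.*

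*Proof.* In a compact convex domain, a normal ray is straight until its first return to the boundary. That return is transversal, so the ray is finite by (R1).

Suppose $\Omega_h$ is not convex. Then $Q<0$ exactly on the three open arcs that round the tips. By (R2) and (R3), a normal ray is straight except when it follows one of these arcs. It enters such an arc at an endpoint, along the line of one adjacent side. It then follows the whole arc and leaves along the line of the other adjacent side, unless it stops earlier.

To enter an arc again, the ray would have to be moving towards a tip along the line of a side at that tip. This is impossible: the six sides lie on distinct lines, and the ray is moving away from the tip of the side whose line it follows. So a normal ray consists of at most two segments and one arc, and is finite.

Now let $h=h_0$, and suppose there are bad rays for a sequence $\eta_j\to0$. If infinitely many are straight, they subconverge to a segment $[q,q']\subset H_{h_0}$, and their directions converge to some $v$ with $v\in\mathcal N(q)$ and $-v\in\mathcal N(q')$. Then $q\ne q'$, contrary to Lemma 3(ii).

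Otherwise, consider the initial segments of the rays, up to entry into an arc. Each lies on the line of a side. It cannot start on the unrounded part of that side, since it starts orthogonally, so it contains that part. A limit is therefore a nondegenerate segment $[q,p_k]\subset H_{h_0}$ that is normal at $q$. This contradicts Lemma 3(i). ∎

**Proof of Theorem A for $N=2$.** Propositions 2 and 4 give (a) and (c). For analytic examples, in any dimension, pull the metric back to the closed unit ball and approximate it in $C^2$ by a polynomial metric.

For (b), suppose there were $g_{\delta_j}^+$-geodesics in $\Omega$ from $0$ that end tangentially, with $\delta_j\to0$. As in Proposition 2, they would subconverge to a ray from $0$ that is infinite or ends tangentially. But a ray from $0$ is a radial segment, and radial segments meet $\partial\Omega$ transversally. ∎

## 4. Higher dimensions

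We build a long tube with middle cross-sections similar to $\Omega$. The tube narrows monotonically towards its tips. It also shifts sideways, so that no line from a tip reaches the middle.

### The tube

Join the unit disk to the convex domain $\Omega_1$ by linearly interpolating their Minkowski functionals, and then follow the family $\Omega_h$. After reparametrization, this gives a smooth family of radial functions $\rho_t(\theta)$, $0\le t\le8$. We take $\rho_t\equiv1$ for $t\le3$, and $\rho_t$ equal to the radial function $\rho_\Omega$ of $\Omega$ for $t\ge4$. None of these planar domains has an infinite normal ray.

For every sufficiently large $\Lambda$, there is a smooth positive function $A$ on $(0,8]$ such that

* $A(t)=\sqrt{t+t^3}$ for $t\le2$, and $A(t)=\Lambda$ for $t\ge6$;
* $\partial_t(A\rho_t)>0$ for $0<t\le5$;
* $A\rho_t>\sqrt2\,t$ for $1<t\le6$.

Indeed, $\sqrt{t+t^3}>\sqrt2\,t$ for $t>1$. So it suffices to let $A$ grow rapidly on $[2,5]$ and then increase to $\Lambda$.

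Choose a smooth function $b$ with $b=0$ on $[0,6]$, $b'>0$ on $(6,7)$, and $b=2\rho_\Omega(0)$ on $[7,8]$. Define the slices
$$\Sigma_0=\{0\},\qquad \Sigma_t=\{-\Lambda b(t)+re^{i\theta}:\ 0\le r\le A(t)\rho_t(\theta)\}\quad(0<t\le8),$$
and put $\Sigma_{16-t}=\Sigma_t$. Then
$$D=\{(x,t):\ 0\le t\le16,\ x\in\Sigma_t\}$$
is a smooth compact domain in $\mathbb R^3$.

For $t\le2$ it is given by $F\ge0$, where $F=t+t^3-|x|^2$. The cap $D\cap\{t\le1/3\}$ is convex, because $\sqrt{t+t^3}$ is concave as long as $3t^4+6t^2\le1$.

**Lemma 5.** *For large $\Lambda$, every half-line $\ell_v=\{(tv,t):t>0\}$, $v\in\mathbb R^2$, first leaves $D$ transversally, at some $t_v\in(0,7)$. Before that it lies in the interior, with one exception: if $|v|=\sqrt2$, it touches $\partial D$ at $t=1$, in a direction with $Q>0$.*

*Proof.* For $t\le2$ we have $F(tv,t)=t(1-|v|^2t+t^2)$. If $|v|^2>2$, the first positive zero is simple and lies in $(0,1)$. If $|v|^2=2$, the function is $t(1-t)^2$. Its second derivative at $t=1$ is positive, so $Q>0$ there. If $|v|^2<2$, there is no positive zero.

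Let $|v|\le\sqrt2$. By the choice of $A$, the line is in the interior for $1<t\le6$. For $6\le t\le7$, its point lies in $D$ exactly when $b(t)+tv/\Lambda\in\Omega$. As $\Lambda\to\infty$, these planar curves converge in $C^1$, uniformly in $v$, to the radial curve $t\mapsto b(t)$. That curve crosses $\partial\Omega$ exactly once, transversally, at a time in $(6,7)$. ∎

Fix such a $\Lambda$ and stretch the tube:
$$D_\varepsilon=\{(x,t/\varepsilon):(x,t)\in D\}.$$
We give $D_\varepsilon$ the Euclidean metric and continue to label its slices by $t$. Stretching preserves straight lines, transversality and the sign of $Q$.

**Proposition 6.** *For small $\varepsilon$, the domain $D_\varepsilon$ has no bad ray, and no normal ray starting in $\{t\le7\}$ reaches $\{t=8\}$.*

*Proof.* First observe:

$(*)$ *A normal ray contained in $\{t<5\}$ cannot end orthogonally.*

In that region the slices strictly increase, so $\nu$ has positive vertical component. The vertical velocity of the ray is therefore initially positive and never decreases. But $-\nu$ has negative vertical component.

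Suppose that normal rays $\gamma_j$ violate the proposition for $\varepsilon_j\to0$. By symmetry, and after passing to a subsequence, their starting levels converge to some $t_*\in[0,8]$.

*Case 1: $t_*>0$.* Translate vertically so that the starting points have height zero. The domains then converge smoothly on compact sets to the cylinder $\Sigma_{t_*}\times\mathbb R$. The lengths of the $\gamma_j$ are bounded below, and their accelerations are locally uniformly bounded by (R2).

Apply Lemma 1, with $n_j$ the gradient of the distance to $\partial D_{\varepsilon_j}$ near that boundary. A subsequence converges to a normal ray $\gamma$ of the cylinder. Its initial velocity and its acceleration are horizontal, so $\gamma$ is a normal ray of $\Sigma_{t_*}$.

This slice has no infinite normal ray, so the lengths of the $\gamma_j$ are bounded. In particular, they do not travel from $\{t\le7\}$ to $\{t=8\}$. So they end orthogonally, and $\gamma$ does too. The slices with $t\in[4,8]$ are similar to $\Omega$, so Proposition 4 forces $t_*<4$. Then $\gamma_j\subset\{t<5\}$ for large $j$, contrary to $(*)$.

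*Case 2: $t_*=0$.* The ray $\gamma_j$ is straight until it first returns to the boundary. If this happened below level $1/3$, convexity of the cap would make the return transversal. The ray would end there and, by $(*)$, would not violate the proposition. So its initial segment reaches level $1/3$.

In the unstretched coordinates, these initial lines therefore subconverge to some $\ell_v$ with $t_v\ge1/3$. By Lemma 5, for large $j$ the $j$-th line crosses $\partial D$ transversally near $t_v$. Any earlier tangential contact is near $t=1$ and has $Q>0$.

It follows that $\gamma_j$ is straight throughout. Indeed, if its maximal straight initial part ended at an interior time, that time would be a tangential contact with $Q>0$. By continuity and (R2), the ray would be straight near that time, contradicting maximality.

So $\gamma_j$ is a segment in $\{t<7\}$, and it must end orthogonally at a level in $[1/3,7]$. But in $D_{\varepsilon_j}$ its direction tends to the vertical, while the boundary normals at those levels tend uniformly to the horizontal. This is a contradiction. ∎

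**Proof of Theorem A(a) for $N\ge3$.** Fix a small $\varepsilon$. Put $t(y)=8-\varepsilon|y|$ and
$$M=\{(x,y)\in\mathbb R^2\times\mathbb R^{N-2}:\ t(y)\ge0,\ x\in\Sigma_{t(y)}\}.$$
This domain is smooth, because the slices are constant near $y=0$.

Deform $b$ linearly to $0$, and $(A\rho_t)^2$ linearly to $t(16-t)=64-\varepsilon^2|y|^2$. This gives a smooth family of compact smooth domains ending in an ellipsoid. By isotopy extension, $M$ is diffeomorphic to the ball.

The $y$-component of $\nu$ is a bounded scalar multiple of $y$. So a normal ray satisfies $y''=c(s)y$ with $c$ bounded, and $y(0),y'(0)$ lie on a common line $\mathbb Re$. By uniqueness for linear differential equations, the ray stays in $\mathbb R^2\times\mathbb Re$. There it is a normal ray of a copy of $D_\varepsilon$. Thus $M$ has no bad ray, and Proposition 2 applies.

Finally, $u_\delta$ extends to a uniformly small, compactly supported smooth function on $\mathbb R^N$. So the examples lie in a complete ambient manifold, as in [3]. ∎

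**Proof of Theorem A(c).** Give $W$ a metric with a product collar $\partial W\times[0,8/\varepsilon]$. Let $t:W\to[0,8]$ be $\varepsilon$ times the collar coordinate, extended by $8$. If $W$ is closed, put $t\equiv8$. Let
$$M=\{(x,y)\in\mathbb R^2\times W:\ x\in\Sigma_{t(y)}\},$$
with the product metric. Deforming the slices to round disks as above identifies $M$ with $\mathbb D^2\times W$ with rounded corners.

In $\{t>7\}$ the domain is a Riemannian product. A normal ray starting there stays in its slice, and is not bad by Proposition 4.

Over the collar, $M$ is the Riemannian product of half of $D_\varepsilon$ with $\partial W$. A normal ray starting in $\{t\le7\}$ has constant $\partial W$-component while it remains there. By Proposition 6, it never leaves the collar and is not bad. Proposition 2 finishes the proof. ∎

## 5. The existence theorem

We now use the convex metrics $g_\delta^-$. The role of O–T chords as the obstruction comes from [6]. The new point is that a spurious critical point carries the length and the index of two of them.

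Call a $g_\delta^-$-OGC $\gamma:[0,T]\to M$, parametrized by $g$-arclength, *clean* if $d(\gamma(s))>\delta$ for $\delta<s<T-\delta$. By the remark after (1), a clean chord is an OGC of $g$. The *index* of a chord means its Morse index for the $g_\delta^-$-energy, with both ends free on $\partial M$.

**Lemma 7.** *Assume $C(w,m)$. Then there is $w'>w$ such that, for all small $\delta$, every $g_\delta^-$-OGC of $g_\delta^-$-length at most $w'$ and index at most $m$ is clean.*

*Proof.* Otherwise there are $\delta_j\to0$ and non-clean $g_{\delta_j}^-$-OGCs $\gamma_j:[0,T_j]\to M$ of index at most $m$, with $T_j\le w+1/j$. Let $s_j^-\le s_j^+$ be the first and last times in $(\delta_j,T_j-\delta_j)$ at which $d\le\delta_j$. Both lie in $[\delta_0,T_j-\delta_0]$. The curve $\gamma_j$ is a $g$-geodesic on $[0,s_j^-]$ and on $[s_j^+,T_j]$.

By (1), a subsequence converges in $C^1$ to a curve $\gamma:[0,T]\to M$ with $T\le w$, and $s_j^\pm\to s^\pm$. The curve $\gamma$ is a geodesic on $[0,s^-]$ and on $[s^+,T]$, and it meets $\partial M$ at the interior times $s^\pm$. Since $\gamma$ is $C^1$, all its interior contacts are tangential. Following $\gamma$ from each end to the first contact gives O–T chords $\sigma_1,\sigma_2$ with $L(\sigma_1)+L(\sigma_2)\le w$.

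Choose $r_i<L(\sigma_i)$ beyond all interior focal points of $\sigma_i$. By the Morse index theorem and lower semicontinuity of the index, for large $j$ the $g$-geodesic $\gamma_j|_{[0,r_1]}$ has at least $\mu(\sigma_1)$ interior focal points.

Near this segment, the normal exponential maps of $g$ and $g_{\delta_j}^-$ differ only by a reparametrization of time. So they have the same focal points, with the same multiplicities. Hence the $g_{\delta_j}^-$-index form of $\gamma_j$ is negative definite on a $\mu(\sigma_1)$-dimensional space of fields supported in $[0,r_1]$.

The same holds with $\mu(\sigma_2)$ on the disjoint interval $[T_j-r_2,T_j]$. Thus $\mu(\sigma_1)+\mu(\sigma_2)\le m$, contrary to $C(w,m)$. ∎

### Widths

Let $G=\mathbb Z/2$ act on $P$ by reversing paths. We use Borel equivariant homology with $\mathbb Z/2$ coefficients. Let $\omega$ generate $H^1(BG)$.

Every compact family in $P$ can be deformed into some $P^w$, equivariantly and fixing constant paths. To do so, approximate by broken geodesics of a metric that is a product near $\partial M$.

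Suppose $M$ is homeomorphic to a disk. The endpoint map $P\to S^{N-1}\times S^{N-1}$ is an equivariant fibration with contractible fibres, and it identifies $P^0$ with the diagonal. The complement of the diagonal, modulo $G$, is the space of lines meeting the open unit ball. This is an open $(N-1)$-disk bundle over $\mathbb{RP}^{N-1}$.

As in [3, Appendix A], the Thom isomorphism gives nonzero classes
$$\alpha_k\in H^G_{N-2+k}(P,P^0)\quad(1\le k\le N),\qquad \omega\cap\alpha_{k+1}=\alpha_k .$$
The width $w_k<\infty$ is the infimum of those $w$ for which $\alpha_k$ comes from $H_*^G(P^w,P^0)$.

### Proof of Theorem B

In case (b), put $w=w_k$ and $m=N-2+k$. In both cases we may assume that $g$ has finitely many OGCs. Take $w'$ from Lemma 7 and fix $w^*\in(w,w')$. Choose $\delta$ so small that the lemma applies and $e^{K\delta}w^*<w'$.

*A finite-dimensional model.* Near the boundary, write $g_\delta^-=dr^2+g_r$ with $r\le0$. Strict convexity means that $\partial_rg_r>0$ at $r=0$. Extend the metric to the complete manifold
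$$X=M\cup(\partial M\times[0,\infty)),$$
keeping $\partial_rg_r>0$ for $r\ge0$. Along a nonconstant geodesic, $r$ then has no nonnegative interior maximum. So every nonconstant geodesic of $X$ that is orthogonal to $\partial M$ at both ends is a $g_\delta^-$-OGC of $M$.

Let $P_X$ be the space of paths in $X$ with ends on $\partial M$. It deformation retracts equivariantly onto $P$.

We use the standard broken-geodesic model [9, §16] for paths in $P_X$ of energy $E=\int_0^1|\gamma'|^2<w'^2$, with a fine uniform subdivision. Choose a regular value $c$ of $E$ in $\big((e^{K\delta}w^*)^2,w'^2\big)$. Then $B=\{E\le c\}$ is a compact $G$-manifold with boundary.

The critical set of $E$ in $B$ consists of the nondegenerate minimum manifold $P^0$ and of $g_\delta^-$-OGCs, with their usual indices. The action on these chords is free, since a geodesic fixed by reversal has zero velocity at its midpoint.

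Broken-geodesic approximation gives an equivariant map $\Pi:P^{w^*}\to B$. In $P_X$ it is equivariantly homotopic to the inclusion, relative to $P^0$.

*Perturbing the non-clean chords.* Cleanness is an open condition among critical points, and there are finitely many clean chords. So the non-clean chords in $B$ form a compact set, separated from the other critical points. By Lemma 7 they all have index greater than $m$.

In a small neighbourhood of this set, working on the free quotient by $G$, make a generic $C^2$-small invariant perturbation of $E$. We obtain an invariant function $f$ that equals $E$ near $P^0$, near $\partial B$ and near the clean chords. Its remaining critical points are finitely many, lie in free orbits, and are nondegenerate of index greater than $m$.

*(a)* If $g$ has no OGC, there are no clean chords. Then, up to homotopy, $B$ is obtained from $P^0$ by attaching cells of dimension greater than $m$. So for the given essential map $\varphi$, the map $\Pi\circ\varphi$ deforms into $P^0$ relative to $S^{m-1}$. Hence $\varphi$ does too, a contradiction.

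*(b)* Lift $\alpha_k$ to $(P^{w^*},P^0)$, and let $\beta_k\in H^G_m(B,P^0)$ be the image of the lift under $\Pi$. For $1\le i\le k$, the class $\beta_i=\omega^{k-i}\cap\beta_k$ is nonzero, because it maps to $\alpha_i$ in $H_*^G(P_X,P^0)$. Define
$$c_i=\inf\{a:\ \beta_i\text{ comes from }H^G_*(\{f\le a\},P^0)\}.$$
These are critical values, and $c_1\le\dots\le c_k$. Also $c_1>0$, since small sublevels retract equivariantly onto $P^0$.

By the Lusternik–Schnirelmann theorem (see [13]), an equality $c_i=c_{i+1}$ would force $\omega$ to be nonzero on every invariant neighbourhood of the critical set at that level. That set is a finite union of free orbits, so this is impossible. Hence $c_1<\dots<c_k$.

Each level $c_i$ contains a clean chord. Otherwise all its critical points would be nondegenerate of index greater than $m$. For small $\tau>0$ we would then have
$$H^G_q(\{f\le c_i+\tau\},\{f\le c_i-\tau\})=0\qquad(q\le m).$$
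Since $\deg\beta_i\le m$, the class $\beta_i$ would come from a lower sublevel, a contradiction.

We obtain $k$ OGCs of $g$ with different $g_\delta^-$-lengths. An OGC is determined by its image up to reparametrization, so their images are distinct. ∎

### Proof of Corollary C

(1) We first show that an essential map exists for some $m\le N-1$; compare [2]. Evaluation at $0$ is a fibration $P\to\partial M$ with section $P^0$. Its fibre has homotopy sets $\pi_{m+1}(M,\partial M)$.

If there were no essential map with $m\le N-1$, the pair $(P,P^0)$ would be $(N-1)$-connected. Then $(M,\partial M)$ would be $N$-connected, contrary to $H_N(M,\partial M;\mathbb Z/2)\ne0$.

Now suppose every O–T chord has $\mu>(N-1)/2$. Then $C(w,m)$ holds for all $w$ and all $m\le N-1$, and Theorem B(a) gives an OGC.

(2) Either hypothesis implies $C(w_N,2N-2)$.

(3) Put $r_0=\pi/(2\sqrt\kappa)$. Since $Q\ge0$, Rauch comparison shows that $\partial M$ has no focal point along a normal geodesic before time $r_0$. By Klingenberg's argument, a cut point of $\partial M$ nearest to $\partial M$ is either a focal point or the midpoint of an OGC.

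Suppose there is no OGC. Then every normal geodesic satisfies $d(\sigma(s))=s$ for $s\le r_0$. So every O–T chord has length at least $2r_0$. Hence $C(w,m)$ holds for all $m$ and all $w<4r_0=2\pi/\sqrt\kappa$. Theorem B now gives an OGC, a contradiction. ∎
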